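\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\subg}{\mathrm{Sub}_G}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Existence of invariant random subgroups]{Existence of Invariant Random Subgroups in Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biringer and Tamuz proved that if a subgroup $H$ of a locally compact group $G$ lies in the support of an invariant random subgroup, then $G/H$ has an invariant measure. We prove the converse when $G$ acts properly on a proper Gromov hyperbolic space and $H$ is torsion-free and convex cocompact. In particular, every convex cocompact real, complex or quaternionic hyperbolic manifold covers a unimodular random manifold, injectively on any prescribed compact set.

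The construction does not use a lattice. It gives a nontrivial discrete invariant random subgroup in every unimodular group that acts properly with a contracting element, including some compactly generated simple groups that have no lattices.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a locally compact, second countable group with modular function $\mu_G$, and $\subg$ is its Chabauty space of closed subgroups. An \emph{invariant random subgroup} (IRS) is a random element of $\subg$ with conjugation invariant law \cite{AGV}. Normal subgroups are examples, and so are random conjugates of lattices.

Which subgroups can an IRS see? Biringer and Tamuz \cite[Theorem 1.1]{BT} found an obstruction that is present in every group: if $H$ lies in the topological support of an IRS, then $G/H$ has a nonzero $G$-invariant Radon measure. For discrete $H$, this says that $H\leq\ker\mu_G$.

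Much less is known about existence. In a simple Lie group of higher rank, the theorem of Stuck and Zimmer \cite{SZ} leaves only normal subgroups and lattices; see \cite{7s}. Gelander \cite{Gel} asked whether every non-discrete group has a nontrivial IRS, and counterexamples were given by Le Boudec and Matte Bon \cite{LBMB} and by Zheng \cite{Zheng}. Rank one Lie groups have many more IRSs, which have been obtained by induction from lattices or, in real hyperbolic space, by gluing finite volume pieces and taking limits \cite{7s2,Gel26}. Gekhtman and Levit \cite{GL1,GL2} developed a theory of discrete IRSs for isometry groups of general hyperbolic spaces, but in that generality there is no lattice to start from.

We show that in negative curvature the modular function is the only obstruction. All actions below are continuous and isometric, and an action on $X$ is \emph{proper} if $\{g: d(o,go)\leq r\}$ is compact for all $o\in X$ and $r>0$. When $X$ is hyperbolic, we call $H\leq G$ \emph{convex cocompact} if it is discrete and has a quasiconvex orbit.

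\begin{theorem}\label{thm:main}
Suppose that $G$ acts properly on a proper, geodesic, Gromov hyperbolic space. For a nontrivial, torsion-free, convex cocompact subgroup $H\leq G$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $G/H$ has an invariant measure, that is, $H\leq\ker\mu_G$.
\item $H$ lies in the support of an IRS of $G$.
\item $H$ lies in the support of an IRS of $G$ that is almost surely discrete and a free product of one or more conjugates of $H$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) is the theorem of Biringer and Tamuz, and our contribution is (1)$\Rightarrow$(3). It applies to all hyperbolic locally compact groups \cite{CCMT}, and the action need not be cocompact. Since $\subg$ is second countable, a countable convex combination gives a single IRS whose support contains all of these subgroups $H$. We do not treat subgroups with torsion or with cusps.

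Biringer and Tamuz regard $\ker\mu_G$ as a radical that contains every discrete IRS. In our setting it cannot be replaced by anything smaller.

\begin{corollary}\label{cor:radical}
Let $G$ be as in Theorem~\ref{thm:main}, and suppose that it contains two loxodromic elements with no common fixed point at infinity. Then the subgroups lying in the supports of discrete IRSs of $G$ generate $\ker\mu_G$.
\end{corollary}

Theorem~\ref{thm:main} is already of interest when $G$ is the isometry group of a rank one symmetric space $X$ of noncompact type. A discrete, torsion-free IRS $\Gamma$ then gives a \emph{unimodular random manifold} $\Gamma\backslash X$, that is, a random rooted manifold obeying the mass transport principle \cite{BT,AB}.

\begin{corollary}\label{cor:manifolds}
Let $M_0$ be a convex cocompact manifold modeled on a rank one symmetric space $X$, and let $C\subset M_0$ be compact. There is an ergodic unimodular random manifold $M$ modeled on $X$ such that almost surely
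\begin{enumerate}[\rm(1)]
\item there is a Riemannian covering $M_0\to M$ that is injective on $C$;
\item $\pi_1M$ is a free product of copies of $\pi_1M_0$, and $M$ has the same systole as $M_0$.
\end{enumerate}
\end{corollary}

Finite volume manifolds cannot do this. If $\dim X\geq3$, Mostow rigidity allows only countably many lengths for their closed geodesics, so a generic Schottky manifold covers none of them. The closest results we know of allow $H$ to be changed. Brooks \cite{Brooks} showed that a convex cocompact subgroup of $\mathrm{PSL}_2(\mathbb C)$ lies in a lattice after a small deformation, which gives (2) of Theorem~\ref{thm:main} for that group. Bowen \cite{Bowen} showed that a finitely generated free subgroup can be moved into a lattice after a small perturbation and passage to finite index.

\vspace{2mm}

For the existence of an IRS, it is enough to have one negatively curved direction. An isometry $g$ of a geodesic space is \emph{contracting} if an orbit $n\mapsto g^no$ is a quasigeodesic whose image is contracting in the sense of Section~\ref{sec:packings}. Examples are loxodromic isometries of hyperbolic spaces and rank one isometries of proper $\mathrm{CAT}(0)$ spaces \cite{BF}.

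\begin{theorem}\label{thm:contracting}
Suppose that $G$ acts properly on a geodesic metric space, and let $g\in\ker\mu_G$ be contracting. For all large $n$, the group $\langle g^n\rangle$ lies in the support of an IRS of $G$ that is almost surely a nontrivial discrete group, freely generated by conjugates of $g^n$.
\end{theorem}

Combined with \cite{BT}, this says that $G$ has a discrete IRS containing contracting elements if and only if $\ker\mu_G$ contains a contracting element. When $G$ is discrete, Dahmani, Guirardel and Osin \cite{DGO} proved that the normal closure of a suitable power of $g$ is free. This fails for non-discrete groups, many of which are simple. Theorem~\ref{thm:contracting} is a replacement for it, and shows that one contracting element always destroys Stuck--Zimmer rigidity.

\begin{corollary}\label{cor:rigidity}
Suppose that $G$ is unimodular, has no cyclic lattice, and acts properly on a geodesic space with a contracting element. Then $G$ has an ergodic IRS that is almost surely an infinite discrete free group and not a lattice.
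\end{corollary}

By \cite{CF}, this applies to complete Kac--Moody groups over finite fields whose Weyl group is irreducible and neither finite nor affine. Our last application separates the existence of discrete IRSs from the existence of lattices.

\begin{corollary}\label{cor:simple}
There is a non-discrete, compactly generated, simple locally compact group that has no lattices, but has an IRS that is almost surely an infinite discrete free group.
\end{corollary}

Let us describe the proof. We build a random family of well separated translates of a `core' of $H$, such that the family is preserved by the conjugate of $H$ attached to each of its members. This is a random version of the rotating and spinning families of \cite{DGO,CMM}. The geometric arguments in Section~\ref{sec:packings} adapt the windmills of those papers and the projection estimates of \cite{Beh,BBF}. We grow the family outward from a base point, and invariance amounts to showing that its law does not depend on that point. Curien's hyperbolic triangulations \cite{Curien} are unimodular for a similar reason.

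The difficulty is to find transition probabilities that are exactly independent of the order of growth. For a hard-core constraint of bounded degree there is a canonical choice, due to Shearer \cite{Shearer}, in which the probability that a set is empty is its independence polynomial at a negative argument; see \cite{SS}, and \cite{HT} for the continuous case. This does not apply directly. A core is unbounded, so the translates that come too close to it typically have infinite measure. We therefore replace each core by the simplices of its Rips complex, counted with alternating signs. The simplices interact with bounded degree, so Shearer's formula is positive. The argument that contracts a Rips complex then makes the signs cancel, and this gives the required consistency.

\section{Cores, packings and a combination result}\label{sec:packings}

Let $G$ act properly on a geodesic metric space $X$. We write $B(o,r)$ for closed balls and $d(E,F)$ for the infimal distance between sets.

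Suppose that $A\subset X$ is nonempty and meets closed balls in compact sets. Let $\pi_A(u)$ be the set of points of $A$ nearest to $u$. We say that $A$ is \emph{$c$-contracting} if for all $u,v\in X$, $p\in\pi_A(u)$ and $q\in\pi_A(v)$,
\begin{equation}\label{eq:contracting}
d(p,q)>c\quad\Longrightarrow\quad d(u,v)\geq d(u,p)+d(p,q)+d(q,v)-c.
\end{equation}
This is one of the usual forms of strong contraction. For points or sets $E,F$, put
$$d_A(E,F)=\diam\big(\pi_A(E)\cup\pi_A(F)\big).$$
This satisfies the triangle inequality. The following standard estimates are proved in Appendix~\ref{app:contracting}.

\begin{lemma}\label{lem:basic}
Let $A,E,F$ be $1$-contracting, and let $u\in X$.
\begin{enumerate}[\rm(a)]
\item We have $\diam\pi_A(u)\leq1$, and $d(u,a)\geq d(u,p)+d(p,a)-1$ for $p\in\pi_A(u)$ and $a\in A$. Geodesics with endpoints in $A$ stay within distance $1$ of $A$.
\item If $p,q\in\pi_A(E)$ and $d(p,q)>1$, then $d(p,E)\leq3/2$. Every $p\in\pi_A(E)$ satisfies $d(p,E)\leq d(A,E)+2$. If $d(A,E)\geq2$, then $\diam\pi_A(E)\leq1$.
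\item If $d(A,E)\geq2$ and $d_A(u,E)>3$, then $d_E(u,A)\leq3$ and
$$d(u,E)\geq d(u,A)+d(A,E)+d_A(u,E)-3.$$
\item If $A,E,F$ are pairwise at distance at least $2$ and $d_A(F,E)>4$, then $d_E(F,A)\leq4$ and $d(F,E)\geq d(F,A)+d(A,E)$.
\end{enumerate}
\end{lemma}

From now on, $L=1000$.

\begin{definition}\label{def:core}
Let $H\leq G$ be discrete and torsion-free. A \emph{core for $H$ at scale $c>0$} is a nonempty finite union $A$ of $H$-orbits such that
\begin{enumerate}[(i)]
\item $A$ is $c$-contracting, as is every subsegment of a geodesic with endpoints in $A$;
\item $d(p,hp)\geq30Lc$ whenever $1\neq h\in H$ and $p\in\pi_A(u)$ for some $u$ with $d(u,A)\geq2c$.
\end{enumerate}
\end{definition}

Fix such $H$ and $A$, and rescale $X$ so that $c=1$. Let $Y=G/H$. To a coset $y=gH$ we attach the core $A_y=gA$ and the group $H_y=gHg^{-1}$. In the notation $d_A(E,F)$, a coset stands for its core. We write
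$$y\sim w\quad\text{if}\quad d(A_y,A_w)\leq2L.$$
For $S\subset Y$, we write $y\sim S$ if $y\sim x$ for some $x\in S$, and we put
$$A_S=\bigcup_{x\in S}A_x,\qquad \Gamma_S=\langle H_x:x\in S\rangle.$$
We call $S$ a \emph{packing} if $\Gamma_S$ is discrete and preserves $S$, and $x\not\sim x'$ for distinct $x,x'\in S$.

Fix $o\in X$. The next definition records what we need to know about a packing that has been grown from $o$ out to distance $t$. Given a discrete group $\Gamma$, we say that $u\in\Gamma o$ is \emph{almost nearest} to a set $E$ if $d(u,E)\leq d(\Gamma o,E)+1$.

\begin{definition}\label{def:tpacking}
A packing $S$, with $\Gamma=\Gamma_S$, is a \emph{$t$-packing} if $d(\Gamma o,A_x)\leq t$ for all $x\in S$, and if for all distinct $u,v\in\Gamma o$ there is $x\in S$ for which one of the following holds:
\begin{enumerate}[(i)]
\item $u$ and $v$ are both within distance $t$ of $A_x$;
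\item $d_x(u,v)\geq20L$, and there are $u',v'\in\Gamma o$, almost nearest to $A_x$, with $d_x(u,u')\leq4L$ and $d_x(v,v')\leq4L$.
\end{enumerate}
\end{definition}

The empty set is a $t$-packing, and a $t$-packing is a $t'$-packing for $t'\geq t$. Whenever a $t$-packing $S$ is given, we use the notation
$$\Gamma=\Gamma_S,\qquad K=\Gamma B(o,t+L).$$
We first show that a $t$-packing looks convex from the outside. It is important that the bounds do not depend on $S$ or $t$.

\begin{lemma}\label{lem:convex}
Let $S$ be a $t$-packing, and let $J$ be a $1$-contracting set with $d(J,A_S)\geq L$ and $d(J,\Gamma o)\geq t-5$. Then
$$\diam\pi_J(\Gamma o\cup A_S)\leq32,\qquad d_J(u,o)\leq L+40\ \text{ for all }u\in K.$$
\end{lemma}

\begin{proof}
The second bound follows from the first. Indeed, if $v\in\Gamma o$ and $d(u,v)\leq t+L$, then \eqref{eq:contracting} gives $d_J(u,v)\leq L+6$. For the first bound we may assume that $S\neq\emptyset$.

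We start with two observations. By Lemma~\ref{lem:basic}(c), for $u\in\Gamma o$ and $x\in S$,
\begin{equation}\label{eq:ball}
d(u,A_x)\leq t+1\quad\Longrightarrow\quad d_J(u,x)\leq3.
\end{equation}
Next, let $x\in S$, and let $E$ be $J$ or the core of another element of $S$. If $u$ is almost nearest to $E$ and $u'$ is almost nearest to $A_x$, then
\begin{equation}\label{eq:shortcut}
d_x(u,E)\leq d_x(u',E)+5.
\end{equation}
This follows by comparing the lower bound of Lemma~\ref{lem:basic}(c) with
\begin{align*}
d(u,E)\leq d(u',E)+1&\leq d(u',A_x)+d_x(u',E)+d(A_x,E)+1\\
&\leq d(u,A_x)+d_x(u',E)+d(A_x,E)+2.
\end{align*}

Call $b\in S$ \emph{visible} if $d_x(b,J)\leq12$ for all $x\in S\setminus\{b\}$. We claim that for each $b\in S$ there is a visible $x$ with $d_J(b,x)\leq4$. If $b$ is visible, take $x=b$. Otherwise, among the $x\in S\setminus\{b\}$ with $d_x(b,J)>8$, choose one that minimizes $d(A_x,J)$ up to an error of $1$. By Lemma~\ref{lem:basic}(d), $d_J(b,x)\leq4$ and $d(A_b,J)\geq d(A_x,J)$. Suppose that $d_{x'}(x,J)>12$ for some $x'\in S\setminus\{x\}$. By the same lemma $d(A_{x'},J)\leq d(A_x,J)-2L$, so $x'\neq b$, and we get in turn
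$$d_x(x',J)\leq4,\quad d_x(b,x')>4,\quad d_{x'}(b,x)\leq4,\quad d_{x'}(b,J)>8.$$
This contradicts the choice of $x$, so $x$ is visible.

Now fix $v\in\Gamma o$ almost nearest to $J$. We claim that $d_J(b,v)\leq9$ for every visible $b$. Among the orbit points almost nearest to $A_b$, choose $u$ minimizing $d_b(u,v)$ up to an error of $1$. By \eqref{eq:ball}, it suffices to show that $d_J(u,v)\leq6$. This is clear if $u=v$, and follows from \eqref{eq:ball} in case (i) of Definition~\ref{def:tpacking}. So let $x,u',v'$ be as in case (ii). Then $x\neq b$, since otherwise $v'$ would have been a better choice than $u$.

If $d_x(v,J)\leq3$, then $d_x(v,b)\leq15$ by visibility. By \eqref{eq:shortcut},
$$d_x(u,b)\leq d_x(v',b)+5\leq4L+20,$$
so $d_x(u,v)\leq4L+35$, which is false. If $d_x(u,J)\leq3$, then \eqref{eq:shortcut} gives $d_x(v,J)\leq d_x(u',J)+5\leq4L+8$, so $d_x(u,v)\leq4L+11$, which is also false. Thus $d_x(u,J)$ and $d_x(v,J)$ both exceed $3$. By Lemma~\ref{lem:basic}(c), $d_J(u,x)\leq3$ and $d_J(v,x)\leq3$, proving the claim.

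It follows that $d_J(b,v)\leq13$ for all $b\in S$. Every $u\in\Gamma o$ is within $t+1$ of some core of $S$, so $d_J(u,v)\leq16$ by \eqref{eq:ball}.
\end{proof}

The next proposition is the combination result. It allows us to add a core at the frontier of a $t$-packing.

\begin{proposition}\label{prop:combination}
Let $S$ be a $t$-packing, and let $y\in Y$ satisfy
$$t-4\leq d(\Gamma o,A_y)\leq t,\qquad y\not\sim S,\qquad y\not\sim\gamma y\ \text{ for }1\neq\gamma\in\Gamma.$$
Put $\Gamma'=\langle\Gamma,H_y\rangle$ and $S'=\Gamma'(S\cup\{y\})$.
\begin{enumerate}[\rm(a)]
\item $S'$ is a $t$-packing, and $\Gamma_{S'}=\Gamma'=\Gamma*H_y$.
\item An element of $\Gamma'$ that is not conjugate into $\Gamma$ or $H_y$ moves every point by at least $2L$. If $t\geq6$, every element of $\Gamma'\setminus\Gamma$ moves $o$ by at least $2t$.
\item There is a $\Gamma$-invariant set $N\subset X$ that contains all points of $K$ at distance at least $2$ from $\Gamma A_y$, and all cores $A_w$ that meet $K$ and have $w\not\sim\Gamma y$, such that
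$$d(N,\gamma N)\geq25L,\qquad N\cap\gamma K=\emptyset,\qquad d(N,A_x)\geq25L$$
for all $\gamma\in\Gamma'\setminus\Gamma$ and $x\in S'\setminus(S\cup\Gamma y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let
$$\Omega=\{u\in X: d(u,A_y)\geq2,\ d_y(u,o)\leq2L\},\qquad N=\bigcap_{\gamma\in\Gamma}\gamma\Omega.$$
By Lemma~\ref{lem:convex} with $J=A_y$, the set $\Omega$ contains the points of $K$ at distance at least $2$ from $A_y$. If $A_w$ meets $K$ and $w\not\sim y$, then Lemma~\ref{lem:basic}(b) gives $d_y(w,o)\leq L+41$, so $A_w\subset\Omega$. Hence $N$ contains the sets listed in (c).

Let $u,v\in\Omega$ and $1\neq h\in H_y$. By Definition~\ref{def:core}(ii), the projections of $u$ and $hv$ to $A_y$ are at least $26L$ apart. If $1\neq\gamma\in\Gamma$, we may take $u$ in $\gamma^{-1}A_y\subset\Omega$. Applying Lemma~\ref{lem:basic}(c) and translating by $\gamma$, we get
$$d_y(\gamma hv,\gamma y)\leq3,\qquad d(\gamma hv,A_y)\geq d(v,A_y)+2L.$$
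In particular $\gamma hv\in\Omega$.

By a \emph{word} we mean a product $g=h_1\gamma_1h_2\cdots\gamma_{n-1}h_n$ with $n\geq1$, $1\neq h_i\in H_y$ and $1\neq\gamma_i\in\Gamma$. By induction on $n$, for $v\in\Omega$ we have
\begin{equation}\label{eq:pingpong1}
gv\in h_1\Omega,\qquad d(gv,A_y)\geq d(v,A_y)+2L(n-1).
\end{equation}
With \eqref{eq:contracting}, this shows that for $u,v\in\Omega$,
\begin{equation}\label{eq:pingpong2}
d_y(u,gv)\geq26L,\qquad d(u,gv)\geq d(u,A_y)+d(v,A_y)+25L.
\end{equation}

If $S\neq\emptyset$, then $\Gamma o\subset N$. Otherwise some orbit point would be within $2$ of $A_y$, so $t<6$. That point is within $t+1$ of a core of $S$, contradicting $y\not\sim S$.

Each element of the abstract free product $\Gamma*H_y$ outside $\Gamma$ has the form $\gamma g\gamma'$, where $g$ is a word and $\gamma,\gamma'\in\Gamma$. By \eqref{eq:pingpong2}, it moves $N$ to distance at least $25L$ from $N$. So if $S\neq\emptyset$, the group $\Gamma'$ is discrete and equal to $\Gamma*H_y$. If $S=\emptyset$ this is trivial.

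Every $x$ in $\Gamma'S\setminus S$ or $\Gamma'y\setminus\Gamma y$ can be written as
\begin{equation}\label{eq:normalform}
x=\gamma gx',\qquad \gamma\in\Gamma,\quad g\text{ a word},\quad x'\in(S\cup\Gamma y)\setminus\{y\};
\end{equation}
to ensure that $x'\neq y$, take $g$ as short as possible. As $A_{x'}\subset\Omega$, we get $d(N,A_x)\geq25L$. In particular $d(N,\Gamma'A_y)\geq2$. So if $u\in N\cap\gamma K$ with $\gamma\in\Gamma'$, then $\gamma^{-1}u\in N$, and hence $\gamma\in\Gamma$. This proves (c).

An element of $\Gamma'$ that is not conjugate into a factor is conjugate to $g\gamma$ with $g$ a word and $1\neq\gamma\in\Gamma$. Applying \eqref{eq:pingpong1} to its powers shows that its stable translation length is at least $2L$. If $t\geq6$ then $\Gamma o\subset N$, and \eqref{eq:pingpong2} gives the second part of (b).

We turn to (a). Clearly $\Gamma_{S'}=\Gamma'$. Any two distinct elements of $S'$ can be translated either into $S\cup\Gamma y$, where their cores are more than $2L$ apart by hypothesis, or to a pair $x_0,\,gx'$ with $x_0\in S\cup\Gamma y$ and $g,x'$ as in \eqref{eq:normalform}. Then $x_0\not\sim gx'$, by \eqref{eq:pingpong1} if $x_0=y$ and by \eqref{eq:pingpong2} if not. So $S'$ is a packing, and its cores are within $t$ of $\Gamma'o$.

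If $S=\emptyset$, case (i) of Definition~\ref{def:tpacking} holds for all pairs in $\Gamma'o$. Suppose that $S\neq\emptyset$. For $x\in S\cup\Gamma y$, $v\in\Gamma o$ and a word $g$, we have $d(gv,A_x)\geq d(\Gamma o,A_x)$, by \eqref{eq:pingpong1} if $x=y$ and by \eqref{eq:pingpong2} if not. Thus a point that is almost nearest to $A_x$ in $\Gamma o$ remains so in $\Gamma'o$. Pairs in $\Gamma o$ therefore still satisfy Definition~\ref{def:tpacking}. Up to translation, any other pair is of the form $u,\,gv$ with $u,v\in\Gamma o$ and $g$ a word. Choose $u'\in\Gamma o$ almost nearest to $A_y$. By \eqref{eq:pingpong1} and \eqref{eq:pingpong2}, case (ii) holds for this pair, with the coset $y$ and the points $u'$ and $h_1u'$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

All of our results follow from the next theorem.

\begin{theorem}\label{thm:general}
Let $G$ act properly on a geodesic space $X$. Let $H\leq\ker\mu_G$ be a nontrivial, discrete, torsion-free subgroup that has a core at scale $c$. Then $G$ has an IRS $\Lambda$ with the following properties.
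\begin{enumerate}[\rm(1)]
\item Almost surely, $\Lambda$ is discrete and is a free product of one or more conjugates of $H$.
\item Almost surely, each element of $\Lambda$ that is not conjugate into one of these factors moves every point of $X$ by at least $c$.
\item Let $o\in X$, let $r>0$, and let $U$ be a neighborhood of $1\in G$. With positive probability there is $g\in U$ such that $gHg^{-1}\leq\Lambda$ and every element of $\Lambda\setminus gHg^{-1}$ moves $o$ by more than $r$. In particular, $H$ is in the support of $\Lambda$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:hypcore}, the subgroups in Theorem~\ref{thm:main} have cores at all large scales. So Theorem~\ref{thm:general} gives (1)$\Rightarrow$(3) there. Since (3)$\Rightarrow$(2) is trivial and (2)$\Rightarrow$(1) is \cite[Theorem 1.1]{BT}, Theorem~\ref{thm:main} follows.

In the rest of this section we prove Theorem~\ref{thm:general}. We keep the notation of Section~\ref{sec:packings}, with $c=1$. Since $H\leq\ker\mu_G$, we can fix a nonzero $G$-invariant Radon measure $m$ on $Y$. By properness, the cosets whose cores meet a given ball form a relatively compact set, which therefore has finite measure.

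\subsection{Growing a packing}

A \emph{window} is a pair $B=(p,s)\in X\times\Z$. We also write $B$ for the ball $B(p,s)$, which is empty if $s<0$, and $B^+$ for $B(p,s+L)$. Put $(p,s)\leq(p',s')$ if $s'-s\geq d(p,p')$. We call $(p,s)$ a \emph{$t$-window} if $d(p,o)\leq1$ and $t-3\leq s\leq t-1$. In this case
$$B(o,t-4)\subset B\subset B(o,t),\qquad B(o,t+L-4)\subset B^+\subset B(o,t+L).$$

Let $S$ be a $t$-packing and let $B\leq B'$ be $t$-windows. The set of \emph{candidates} is
$$\cC=\cC(S,B,B')=\{y\in Y: y\not\sim S,\ A_y\text{ meets }\Gamma B'\text{ but not }\Gamma B\}.$$
For $y\in\cC$, Lemma~\ref{lem:convex} shows that $A_y\cap K$ has diameter at most $3L$, so it is finite. The stabilizer of $y$ in $\Gamma$ preserves this set and lies in the torsion-free group $H_y$, so it is trivial. Moreover, each $\Gamma$-orbit in $\cC$ has a finite, nonzero number of elements whose cores meet $B'$. So $\cC$ has a Borel fundamental domain, and $m$ induces a finite measure on $\Gamma\backslash\cC$.

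A tuple $T=(y_1,\dots,y_n)$ of candidates is \emph{independent} if $y_i\sim\gamma y_j$, with $\gamma\in\Gamma$, holds only when $i=j$ and $\gamma=1$. We then put
$$S\vee T=\langle\Gamma,H_{y_1},\dots,H_{y_n}\rangle\,(S\cup\{y_1,\dots,y_n\}),$$
which depends only on the orbits $\Gamma y_i$. Fix a small $z>0$, to be chosen below. For a nonnegative function $F$ on packings, define
$$R_{B,B'}F(S)=\sum_{n\geq0}\frac{z^n}{n!}\int_{(\Gamma\backslash\cC)^n}\mathbf 1[T\text{ independent}]\,F(S\vee T)\,\dd m^n(T).$$
This formula does not mention $o$ or $t$, and it is $G$-equivariant.

Measurability causes no trouble. Every packing that we meet is generated by a finite tuple in $Y$, and we use the Borel structure of these tuples. A Borel section of $G\to Y$ enumerates $\Gamma_S$ in a Borel way. Fundamental domains can be chosen in a Borel way by taking least elements of finite sets.

\begin{claim}\label{clm:compose}
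If $T$ is independent, then $S\vee T$ is obtained from $S$ by $n$ applications of Proposition~\ref{prop:combination}. In particular it is a $t$-packing. If $B\leq B'\leq B''$ are $t$-windows, then $R_{B,B'}R_{B',B''}=R_{B,B''}$ on $t$-packings.
\end{claim}

\begin{proof}
Proposition~\ref{prop:combination} applies to $y=y_1$, giving $S'$, $\Gamma'$ and $N$. For $t$-windows $B_1\leq B_2$, put
$$\cC^\circ=\{w\in\cC(S,B_1,B_2): w\not\sim\Gamma y\}.$$
If $w\in\cC^\circ$ then $A_w\subset N$, so $w\not\sim S'$ and $A_w$ misses $\Gamma'B_1$. Hence $w\in\cC(S',B_1,B_2)$. Conversely, an element of $\cC(S',B_1,B_2)$ has a $\Gamma'$-translate whose core meets $B_2$, and this translate lies in $\cC^\circ$. Also, if $A_w,A_{w'}\subset N$ and $\gamma\in\Gamma'\setminus\Gamma$, then $w\not\sim\gamma w'$. So inclusion induces measure preserving bijections
$$\Gamma\backslash\cC^\circ\longrightarrow\Gamma'\backslash\cC(S',B_1,B_2),$$
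and a tuple drawn from sets of the form $\cC^\circ$ is independent for $\Gamma$ exactly when it is independent for $\Gamma'$. In particular $(y_2,\dots,y_n)$ is an independent tuple of candidates for $S'$, and the first assertion follows by induction.

Now $\cC(S,B,B'')$ is the disjoint union of $\cC(S,B,B')$ and $\cC(S,B',B'')$. Split a tuple accordingly as $(T_1,T_2)$. Iterating the bijections above identifies the $T_2$ for which $(T_1,T_2)$ is independent with the independent tuples in $\cC(S\vee T_1,B',B'')$, modulo the respective groups. The second assertion follows from the binomial theorem.
\end{proof}

To turn the $R_{B,B'}$ into probability kernels, we need a positive harmonic function.

\begin{proposition}\label{prop:harmonic}
If $z$ is small enough, there is a Borel function $Z(S,B)\in(0,\infty)$ of a packing $S$ and a window $B$, with $Z(gS,gB)=Z(S,B)$ for $g\in G$, such that
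$$R_{B,B'}\big[Z(\,\cdot\,,B')\big](S)=Z(S,B)$$
whenever, for some $o$ and $t$, $S$ is a $t$-packing and $B\leq B'$ are $t$-windows.
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The formula
$$P_{B,B'}F(S)=\frac{R_{B,B'}\big[Z(\,\cdot\,,B')F\big](S)}{Z(S,B)}$$
defines Markov kernels on $t$-packings, and by Claim~\ref{clm:compose},
\begin{equation}\label{eq:markov}
P_{B,B'}P_{B',B''}=P_{B,B''}.
\end{equation}

Let $d(o,o')\leq1$, choose any sequence $p_n\in\{o,o'\}$, $n\geq-2$, and put $B_n=(p_n,n)$. Then $B_n\leq B_{n+1}\leq B_{n+2}$ are $(n+3)$-windows. Start with $S_{-2}=\emptyset$, and pass from $S_n$ to $S_{n+1}$ using $P_{B_n,B_{n+1}}$. By induction $S_n$ is an $(n+3)$-packing, so this Markov chain is well defined. Note that $S_{-1}=\emptyset$. Put
$$\Lambda=\bigcup_n\Gamma_{S_n}.$$
By Proposition~\ref{prop:combination}, $\Lambda$ is a free product of conjugates of $H$ and satisfies (2), and for $n\geq3$,
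\begin{equation}\label{eq:escape}
d(o,\gamma o)\geq2n\qquad\text{for all }\gamma\in\Lambda\setminus\Gamma_{S_n}.
\end{equation}
So $\Lambda$ is discrete, and is the Chabauty limit of the $\Gamma_{S_n}$.

By \eqref{eq:markov}, the joint law of the $S_n$ with $n$ even depends only on the $p_n$ with $n$ even. The same holds for odd $n$. Either subsequence determines $\Lambda$. Therefore the three sequences
$$(o,o,o,o,\dots),\qquad(o,o',o,o',\dots),\qquad(o',o',o',o',\dots)$$
give the same law for $\Lambda$. Writing $\lambda_o$ for the law given by the constant sequence $o$, we have shown that $\lambda_o=\lambda_{o'}$ when $d(o,o')\leq1$. As $X$ is geodesic, $\lambda_o$ does not depend on $o$. The kernels are $G$-equivariant, so $g_*\lambda_o=\lambda_{go}=\lambda_o$. Thus $\Lambda$ is an IRS.

For (3), use the constant sequence $o$, and assume that $U$ is open and relatively compact. For large $n$, the core of each $y\in UH/H$ meets $B_n$. So $y$ is a candidate for the empty packing at exactly one step before time $n$. Choosing the tuple $(y)$ at that step and the empty tuple at all others, we see that the probability that $S_n=\{y\}$ for some $y\in UH/H$ is at least
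$$\frac{z}{Z(\emptyset,B_{-2})}\int_{UH/H}Z(\{y\},B_n)\,\dd m(y)>0.$$
With \eqref{eq:escape}, this proves (3). Finally, we condition on the invariant event $\Lambda\neq1$.
\end{proof}

\subsection{The signed partition function}

A \emph{cell} is a pair $\xi=(w,\sigma)$, where $w\in Y$ and $\sigma\subset A_w$ is a nonempty set of diameter at most $3L$. We call the finite set $\sigma$ the \emph{support} of $\xi$, and $(-1)^{|\sigma|}$ its \emph{sign}. As $H$ is torsion-free, $G$ acts freely on the set of cells, with finitely many orbits. Let $\nu$ be the $G$-invariant measure on cells obtained by integrating the counting measure in $\sigma$ against $\dd m(w)$.

\begin{definition}
A coset $y$ \emph{blocks} the cell $(w,\sigma)$ if $y\sim w$ and every point of $\sigma$ is within $7L$ of $A_y$. Two cells $(y,\tau)$ and $(w,\sigma)$ are \emph{adjacent} if $y$ blocks $(w,\sigma)$, $w$ blocks $(y,\tau)$, and $\diam(\sigma\cup\tau)\leq10L$.
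\end{definition}

A set of cosets blocks a cell if one of its members does. Every cell is adjacent to itself. Note also that
\begin{equation}\label{eq:unblocked}
y\text{ does not block }(w,\sigma)\quad\Longrightarrow\quad d(\sigma,A_y)>2L.
\end{equation}

Let $\Gamma\leq G$ be discrete, and let $V$ be a $\Gamma$-invariant Borel set of cells with $\nu(\Gamma\backslash V)<\infty$. A tuple of cells $\xi_i=(w_i,\sigma_i)$ is \emph{independent} if $\xi_i$ is adjacent to $\gamma\xi_j$, with $\gamma\in\Gamma$, only when $i=j$ and $\gamma=1$. Define
$$Z_\Gamma(V)=\sum_{n\geq0}\frac{z^n}{n!}\int_{(\Gamma\backslash V)^n}\mathbf 1[(\xi_i)\text{ independent}]\prod_{i=1}^n(-1)^{|\sigma_i|}\,\dd\nu^n.$$
The series converges absolutely.

The cells supported in $B(a,10L)$ have finite measure, and this measure depends only on the $G$-orbit of $a$. Since $GA$ consists of finitely many orbits, there is $\kappa<\infty$ such that the cells adjacent to any given cell have measure at most $\kappa$. We take $z=1/(e\kappa)$.

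\begin{claim}\label{clm:Z}
We have $Z_\Gamma(V)>0$. Moreover, suppose that a $\Gamma$-invariant Borel set $W\subset V$ has a $\Gamma$-invariant Borel partition into finite classes, such that the cells in each class have the same coset, are adjacent to the same cells of $V$, and have signs summing to zero. Then $Z_\Gamma(V)=Z_\Gamma(V\setminus W)$.
\end{claim}

\begin{proof}
We use the cluster expansion, in the following special case of \cite[Theorem 1]{Uel}. Let $\eta$ be a finite signed measure, and let $\zeta$ be a symmetric measurable function with values in $\{0,-1\}$ such that $\int|\zeta(\xi,\xi')|\,\dd|\eta|(\xi')\leq1/e$ for all $\xi$. Then
$$\sum_{n\geq0}\frac1{n!}\int\prod_{i<j}\big(1+\zeta(\xi_i,\xi_j)\big)\,\dd\eta^n$$
is the exponential of an absolutely convergent real series. Apply this to $\eta=z(-1)^{|\sigma|}\nu$, on the set of orbits in $\Gamma\backslash V$ that do not contain two distinct adjacent cells. Set $\zeta=-1$ on pairs of orbits that have adjacent representatives, and $\zeta=0$ otherwise. This gives $Z_\Gamma(V)>0$.

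If $\xi_i\in W$, then whether a tuple is independent depends on $\xi_i$ only through its class. So integrating $\xi_i$ over $\Gamma\backslash W$, with the other entries fixed, gives zero.
\end{proof}

For a packing $S$ and a window $B$, let $\cV(S,B)$ be the set of cells $(w,\sigma)$ such that
$$A_w\text{ meets }\Gamma_SB,\qquad\sigma\subset\Gamma_SB^+,\qquad S\text{ does not block }(w,\sigma).$$
We define
$$Z(S,B)=Z_{\Gamma_S}\big(\cV(S,B)\big).$$
This function is positive and $G$-invariant. To prove that it is harmonic we need three geometric claims. In all three, $S$ is a $t$-packing. The first describes the cells of a core that has only just been reached.

\begin{claim}\label{clm:tangent}
Let $(w,\sigma)$ be a cell with $\sigma\subset K$ and $d(\Gamma o,A_w)\geq t-4$.
\begin{enumerate}[\rm(a)]
\item If $w\sim S$, then $S$ blocks $(w,\sigma)$.
\item Suppose that $w\not\sim S$. Then every $y\sim w$ whose core meets $K$ blocks $(w,\sigma)$. A cell supported in $K$ is adjacent to $(w,\sigma)$ if and only if $w$ blocks it.
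\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose not, and take $a\in\sigma$. By \eqref{eq:unblocked}, $d(a,A_S)\geq2L$. Choose $x\in S$ with $x\sim w$, and $b\in A_w$ within $2L+1$ of $A_x$. Follow a geodesic from $a$ to $b$; it stays within $1$ of $A_w$. If it reaches distance $2L-2$ from $A_S$, replace $b$ by the first point where it does, and replace $x$ by an element of $S$ whose core is within $2L-1$ of that point. In either case the segment $J=[a,b]$ satisfies
$$d(J,A_S)\geq2L-2,\qquad d(J,\Gamma o)\geq t-5,$$
and we have $x\sim w$ and a point $v\in A_x$ with $d(v,b)\leq2L+1$. By Lemma~\ref{lem:basic}(a), $\pi_J(v)$ is within $4$ of $b$. Since $a\in K$, Lemma~\ref{lem:convex} gives $d(a,b)\leq L+76$. So $d(a,A_x)\leq4L$, and $x$ blocks $(w,\sigma)$, a contradiction.

(b) By Lemma~\ref{lem:convex}, the set $\pi_{A_w}(K)$, which contains $\sigma$, has diameter at most $3L$. If $y\sim w$ and $A_y$ meets $K$, then by Lemma~\ref{lem:basic}(b) some point of this set is within $2L+2$ of $A_y$. So $y$ blocks $(w,\sigma)$. Now suppose that $w$ blocks $(y,\tau)$, where $\tau\subset K$. We have just seen that $y$ blocks $(w,\sigma)$. Each point of $\tau$ is within $7L$ of $\pi_{A_w}(K)$, so $\diam(\sigma\cup\tau)\leq10L$, and the cells are adjacent. The converse holds by definition.
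\end{proof}

The second claim says that, as far as $Z$ is concerned, enlarging the packing only deletes the cells that become blocked.

\begin{claim}\label{clm:transfer}
Let $B\leq B'$ be $t$-windows, and let $T$ be an independent tuple in $\cC(S,B,B')$. Then
$$Z(S\vee T,B')=Z_\Gamma\big(\{\xi\in\cV(S,B'):\Gamma T\text{ does not block }\xi\}\big).$$
\end{claim}

\begin{proof}
Let $y$ be the first entry of $T$, and let $S'$, $\Gamma'$, $N$ be as in Proposition~\ref{prop:combination}. Let $\cV^\circ$ be the set of cells in $\cV(S,B')$ that are not blocked by $\Gamma y$. We show that
\begin{equation}\label{eq:transfer}
\cV(S',B')=\Gamma'\cV^\circ.
\end{equation}
By \eqref{eq:unblocked}, the cells of $\cV^\circ$ are supported in $N$. So they are not blocked by $S'$, and they lie in $\cV(S',B')$.

Conversely, let $(w,\sigma)\in\cV(S',B')$. Each point of $\sigma$ lies in $\gamma B'^+$ for some $\gamma\in\Gamma'$, and then it lies in $\gamma N$ by \eqref{eq:unblocked}. As $\diam\sigma<25L$, all these $\gamma$ belong to one left coset of $\Gamma$. After translating, we may assume that $\sigma\subset\Gamma B'^+$. Suppose that $A_w$ misses $\Gamma B'$. Then Claim~\ref{clm:tangent} applies. Since the cell is not blocked by $S'$, part (a) gives $w\not\sim S$, and then part (b) gives $w\not\sim\Gamma y$. So $A_w\subset N$, and $A_w$ misses $\gamma K$ for all $\gamma\in\Gamma'\setminus\Gamma$. Hence $A_w$ misses $\Gamma'B'$, which is a contradiction. Thus $(w,\sigma)\in\cV^\circ$, proving \eqref{eq:transfer}.

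Let $\gamma\in\Gamma'\setminus\Gamma$. Since $d(N,\gamma N)\geq25L$, no cell of $\gamma\cV^\circ$ is equal or adjacent to a cell of $\cV^\circ$. So the bijection $\Gamma\backslash\cV^\circ\to\Gamma'\backslash\cV(S',B')$ preserves measure, signs and independence. Each remaining entry $y'$ of $T$ has its core in $N$, so $\gamma y'$ blocks no cell of $\cV^\circ$. The claim follows by induction on the length of $T$.
\end{proof}

The third claim is the step that contracts a Rips complex: an outermost vertex can be pushed inward without losing any of its neighbors.

\begin{claim}\label{clm:fold}
Suppose that $A_w$ meets $\Gamma B(o,t)$, and that $a\in A_w\cap K$ satisfies
$$d(a,\Gamma o)\geq t+L-4,\qquad d(a,A_S)\geq2L.$$
Then there is $a'\in A_w$ with $d(a',\Gamma o)\leq t+L-4$ such that
$$d(a',E)\leq\max\{d(a,E),L\}$$
whenever $E$ is a point of $K$, or a core with $d(\Gamma o,E)\leq t$.
\end{claim}

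\begin{proof}
Put $\rho(u)=d(u,\Gamma o)-t$. Follow a geodesic from $a$ to a point of $A_w$ where $\rho\leq0$. Stop at the first point $b$ with $\rho(b)=0$ or $d(b,A_S)=L$. Then $J=[a,b]$ has length at least $L-4$, and Lemma~\ref{lem:convex} applies to it. By the choice of $b$ and Lemma~\ref{lem:basic}(a), some point of $\Gamma o\cup A_S$ projects to within $2$ of $b$. Identify the points of $J$ with their distances from $a$. Then every $p\in\pi_J(\Gamma o)$ satisfies $p\geq L-38$.

Choose $a'\in A_w$ within $1$ of the point $L/2$ of $J$. If $u\in X$, $q\in\pi_J(u)$ and $q\geq L/4+1$, then Lemma~\ref{lem:basic}(a) gives
\begin{equation}\label{eq:fold1}
d(u,a')\leq d(u,q)+|q-L/2|+1\leq d(u,q)+q-1\leq d(u,a).
\end{equation}
If $u\in\Gamma o$ then $q\geq L/2$, and the same computation gives $d(u,a')\leq d(u,a)-L/2+2$. So $\rho(a')\leq L/2+2$, as required.

Suppose instead that $q<L-40$. Take $v\in\Gamma o$ nearest to $u$, and $p\in\pi_J(v)$. Then $d(v,a)\leq d(v,p)+p$, while \eqref{eq:contracting} gives $d(v,u)\geq d(v,p)+p-q+d(q,u)-1$. Hence
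\begin{equation}\label{eq:fold2}
\rho(u)\geq\rho(a)-q+d(u,q)-1\geq L-5-q+d(u,q).
\end{equation}

Let $E=\{u\}\subset K$. By \eqref{eq:fold1} we may assume that $q<L/4+1$. Then \eqref{eq:fold2} gives $d(u,q)\leq q+5$, so $d(u,a')\leq L/2+6\leq L$.

Finally, let $E$ be a core with $d(\Gamma o,E)\leq t$, and let $u\in E$ be nearest to $a$. Again we may assume that $q<L/4+1$. The core $E$ contains a point with $\rho\leq1$, and by \eqref{eq:fold2} the projection of that point to $J$ is at least $L-40$. So $d(q,E)\leq3/2$ by Lemma~\ref{lem:basic}(b), and $d(a',E)\leq L/2+3\leq L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
Write $\cC=\cC(S,B,B')$. For $y\in\cC$, put $\sigma_y=A_y\cap\Gamma B'^+$. This is a nonempty set of diameter at most $3L$. Let $V_1$ be the set of cells $(w,\sigma)\in\cV(S,B')$ for which $A_w$ meets $\Gamma B$. By Claim~\ref{clm:tangent}(a),
$$\cV(S,B')=V_1\sqcup\{(y,\tau):y\in\cC,\ \emptyset\neq\tau\subset\sigma_y\}.$$

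Form $V_2$ by adjoining to $\cV(S,B')$ a formal cell $(y,\emptyset)$ for each $y\in\cC$. These cells have sign $+1$ and carry the measure $m$. Say that $w$ blocks $(y,\emptyset)$ if $w\sim y$, and declare $(y,\emptyset)$ to be adjacent to exactly those elements of $V_2$ that $y$ blocks. The definition of $Z_\Gamma$ and the cancellation argument of Claim~\ref{clm:Z} apply unchanged to $V_2$. We will show that
$$R_{B,B'}\big[Z(\,\cdot\,,B')\big](S)=Z_\Gamma(V_2)=Z_\Gamma(V_1)=Z(S,B).$$

For the first equality, sort the entries of a tuple in $V_2$ into formal cells and ordinary ones. The tuple is independent exactly when the formal cells come from an independent tuple $T$ of candidates, and the ordinary cells are independent and not blocked by $\Gamma T$. Now apply Claim~\ref{clm:transfer}.

For the second, let $y\in\cC$. By Claim~\ref{clm:tangent}(b), for every $\tau\subset\sigma_y$, empty or not, $(y,\tau)$ is adjacent to exactly those elements of $V_2$ that $y$ blocks. Also $\sum_{\tau\subset\sigma_y}(-1)^{|\tau|}=0$. So Claim~\ref{clm:Z} removes all of these cells.

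For the third, let $W=V_1\setminus\cV(S,B)$. If $(w,\sigma)\in W$, then $\sigma^\circ=\sigma\setminus\Gamma B^+$ is nonempty. By \eqref{eq:unblocked}, Claim~\ref{clm:fold} applies to any $a\in\sigma^\circ$, and it gives a point $a'\in A_w\cap\Gamma B^+$. Since $\Gamma$ acts freely on cells with a Borel fundamental domain, we can choose $(a,a')$ as a Borel, $\Gamma$-equivariant function of $(w,\sigma^\circ)$. Let $\sigma'$ be the symmetric difference of $\sigma$ and $\{a'\}$.

Both $\sigma$ and $\sigma'$ contain $a$. Consider the conditions of being a cell, of being blocked by a given element of $S$, and of being adjacent to a given cell of $V_1$. Each depends on the support only through upper bounds, all larger than $L$, on the distances from its points to points of $K$ or to cores within $t$ of $\Gamma o$. By Claim~\ref{clm:fold}, $a'$ satisfies any such bound that $a$ satisfies. Therefore $(w,\sigma')$ is a cell of $W$, and it has the same neighbors in $V_1$ as $(w,\sigma)$. It has the opposite sign, and $(\sigma')^\circ=\sigma^\circ$. So we have partitioned $W$ into pairs to which Claim~\ref{clm:Z} applies, and $Z_\Gamma(V_1)=Z(S,B)$.
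\end{proof}

\section{The modular kernel and unimodular random manifolds}

We now prove the two corollaries that concern hyperbolic spaces.

\begin{proof}[Proof of Corollary~\ref{cor:radical}]
By \cite[Corollary 1.2]{BT}, every subgroup in the support of a discrete IRS lies in $\ker\mu_G$. Conversely, a loxodromic element generates a torsion-free convex cocompact group. So by Theorem~\ref{thm:main}, it is enough to write each $a\in\ker\mu_G$ as a product of loxodromic elements of $\ker\mu_G$.

This is a standard use of north--south dynamics. Let $f,g$ be the given loxodromics, with fixed points $f^\pm,g^\pm$. Replacing $g$ by its inverse if necessary, assume that $af^+\neq g^+$. For large $n$, the commutator $k=f^ng^nf^{-n}g^{-n}\in\ker\mu_G$ is loxodromic, with $k^+$ near $f^+$ and $k^-$ near $g^+$. In particular $ak^+\neq k^-$, so $k^ja$ is loxodromic for large $j$. Then $a=k^{-j}\cdot k^ja$.
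\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifolds}]
Write $M_0=H\backslash X$, where we may assume that $H\neq1$. The group $G=\mathrm{Isom}(X)$ is unimodular. By Lemma~\ref{lem:hypcore}, $H$ has a core at a scale larger than the systole of $M_0$. Let $\Lambda$ be the IRS of Theorem~\ref{thm:general}. Then $M=\Lambda\backslash X$ is a manifold, and it almost surely satisfies (2).

Suppose that $C$ lies in the image of $B(o,r)$. With positive probability there is $g$ with $d(o,go)\leq1$ such that $gHg^{-1}\leq\Lambda$ and every other element of $\Lambda$ moves $o$ by more than $2r+2$. The covering $M_0\to M$ induced by $g$ is then injective on $C$. The existence of such a covering is a conjugation invariant property of $\Lambda$. So some ergodic component of $\Lambda$ satisfies both (1) and (2) almost surely.
\end{proof}

\section{Groups with a contracting element}

Theorem~\ref{thm:contracting} is Theorem~\ref{thm:general} applied to $H=\langle g^n\rangle$, which has a core for all large $n$ by Lemma~\ref{lem:cycliccore}. It remains to prove its corollaries.

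\begin{proof}[Proof of Corollary~\ref{cor:rigidity}]
By Theorem~\ref{thm:contracting} and ergodic decomposition, $G$ has an ergodic IRS that is almost surely a nontrivial discrete free group. If it is almost surely not a lattice, we are done. Otherwise $G$ has a free lattice $\Lambda$, which is not cyclic by hypothesis. Then $[\Lambda,\Lambda]$ is an infinite free normal subgroup of infinite index in $\Lambda$. Its conjugate by a random element of $G/\Lambda$ is the required IRS.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Let $Q$ be Neretin's group. It is totally disconnected, non-discrete, compactly generated and simple, and it has no lattices \cite{BCGM}. Let it act on the cosets of a compact open subgroup. This makes $Q$ a closed, transitive permutation group with compact point stabilizers, and by simplicity these stabilizers generate it.

Let $G=\mathcal U(Q,\mathrm{Sym}(3))$ be Smith's universal group \cite{Smith}. It acts edge-transitively on a countable biregular tree, with local action $Q$ at the vertices of one type and $\mathrm{Sym}(3)$ at the others. Its edge stabilizers are compact and open. By \cite[Theorem 1]{Smith}, $G$ is simple, non-discrete, locally compact and compactly generated. Being simple, it is unimodular.

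The stabilizer of a vertex of the first type is open, and maps onto $Q$ with compact kernel. A lattice in $G$ would meet this stabilizer in a lattice, whose image would be a lattice in $Q$. So $G$ has no lattices.

Let $X$ be the following graph, whose vertices are the edges of the tree. The edges at a vertex of the first type are joined according to a fixed connected, locally finite, $Q$-invariant graph, which exists since $Q$ is compactly generated. The three edges at a vertex of the second type are joined in a triangle. Then $G$ acts properly on $X$.

Take $g\in G$ that translates along a line in the tree, and let $o$ be an edge of that line. Each $g^io$ is a cut vertex of $X$, separating the $g^jo$ with $j<i$ from those with $j>i$. So $d(g^io,g^jo)=|i-j|\,d(o,go)$, and $\langle g\rangle o$ satisfies \eqref{eq:contracting} with $c=2d(o,go)$. Thus $g$ is contracting, and Theorem~\ref{thm:contracting} applies.
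\end{proof}

\appendix

\section{Some estimates for contracting sets}\label{app:contracting}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The first two assertions are \eqref{eq:contracting} with $v=u$ and with $v=a$; the second is trivial when $d(p,a)\leq1$. Using the second twice, for $a,b\in A$ we get
\begin{equation}\label{eq:quasiconvex}
d(a,u)+d(u,b)\geq d(a,b)+2d(u,A)-2.
\end{equation}
This gives the statement about geodesics.

(b) Let $p,q$ be projections of $u,v\in E$, with $d(p,q)>1$. By \eqref{eq:contracting}, $d(u,p)+d(p,v)\leq d(u,v)+1$. So \eqref{eq:quasiconvex}, applied to the set $E$, gives $d(p,E)\leq3/2$. The third assertion follows at once. For the second, compare $p$ with the projection of a point of $E$ that is within $d(A,E)+1$ of $A$.

(c) Let $v\in E$, $p\in\pi_A(u)$ and $q\in\pi_A(v)$. By (a) and (b), $d(p,q)\geq d_A(u,E)-2>1$, so \eqref{eq:contracting} gives the stated lower bound. In particular $d(u,E)>d(u,A)$. If $d_E(u,A)>3$, then by symmetry the opposite inequality would also hold.

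(d) By (b), every $u\in F$ has $d_A(u,E)>3$. Now apply (c).
\end{proof}

\section{Existence of cores}

\begin{lemma}\label{lem:hypcore}
Let $G$ act properly on a proper, geodesic, hyperbolic space $X$, and let $H\leq G$ be torsion-free and convex cocompact. Then $H$ has a core at every sufficiently large scale.
\end{lemma}

\begin{proof}
Suppose that triangles in $X$ are $\delta$-slim. A closed $q$-quasiconvex set is $c$-contracting for some $c$ that depends only on $\delta$ and $q$ \cite[Chapter 10]{CDP}. Fix any $c\geq1$ that works for $q=2\delta+1$.

Let $N_R$ be the closed $R$-neighborhood of $Ho$. If $R$ exceeds the quasiconvexity constant of $Ho$, then $N_R$ is $2\delta$-quasiconvex, since quadrilaterals are $2\delta$-slim. Let $A=HF$, where $F$ is a finite $1$-dense subset of $B(o,R)$. Then $A$ is $(2\delta+1)$-quasiconvex, so it satisfies Definition~\ref{def:core}(i) for all large $R$.

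If $d(u,A)\geq2c$, then $u\notin N_R$, so $d(u,A)\leq d(u,Ho)-R+1$. Hence each $p\in\pi_A(u)$ has $d(p,Ho)\geq R-1$. It therefore suffices to show that $\inf_{h\neq1}d(p,hp)\to\infty$ as $d(p,Ho)\to\infty$.

Suppose that $d(p_n,Ho)\to\infty$ while $d(p_n,h_np_n)$ is bounded, with $1\neq h_n\in H$. After translating, $o\in\pi_{Ho}(p_n)$, and so $h_no\in\pi_{Ho}(h_np_n)$. Since $Ho$ is contracting, $d(o,h_no)$ is bounded. We may thus assume that all $h_n$ equal one element $h$. As $h$ has infinite order, $d(o,h^ko)$ exceeds the contraction constant of $Ho$ for some $k$. Then \eqref{eq:contracting} gives
$$k\,d(p_n,hp_n)\geq d(p_n,h^kp_n)\geq2d(p_n,Ho)\longrightarrow\infty,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem:cycliccore}
Let $G$ act properly on a geodesic space, and let $g\in G$ be contracting. There is $c$ such that, for all large $n$, the orbit $A=\langle g\rangle o$ is a core for $\langle g^n\rangle$ at scale $c$.
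\end{lemma}

\begin{proof}
Write $a_i=g^io$. Below, all bounds depend only on $g$ and $o$. Geodesics with endpoints in $A$ stay boundedly close to $A$, and $i\mapsto a_i$ is a quasigeodesic. So for $i\leq j\leq k$, a geodesic from $a_i$ to $a_k$ passes boundedly close to $a_j$, and
$$d(a_i,a_k)=d(a_i,a_j)+d(a_j,a_k)+O(1).$$
For the same reason, any subsegment $J$ of such a geodesic is at bounded Hausdorff distance from $\{a_i:i\in I\}$ for some interval $I\subset\Z$.

If $a_j\in\pi_A(u)$, then $d(u,a_i)=d(u,A)+d(a_j,a_i)+O(1)$ for all $i$. So $\pi_J(u)$ is boundedly close to $a_{j'}$, where $j'$ is the element of $I$ nearest to $j$. Define $k,k'$ in the same way for another point $v$. If $\pi_J(u)$ and $\pi_J(v)$ are far enough apart, then after exchanging $u$ and $v$ we have $j\leq j'<k'\leq k$, with $a_j$ and $a_k$ far apart. Now \eqref{eq:contracting} for $A$ gives
$$d(u,v)\geq d(u,a_{j'})+d(a_{j'},a_{k'})+d(a_{k'},v)-O(1).$$
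So the segments $J$ are uniformly contracting, and Definition~\ref{def:core}(i) holds for some $c$. Since $g$ has positive stable translation length, (ii) holds for all large $n$.
\end{proof}

\end{document}
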